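# A short proof of the Painlevé formula for the edge of the elliptic Ginibre ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bothner and Little expressed the law of the rightmost eigenvalue of the weakly non-Hermitian elliptic Ginibre ensemble through an integro-differential Painlevé II equation. We give a short self-contained proof. Plancherel's theorem removes the imaginary direction. The equation and the determinant formula then follow term by term from the fundamental theorem of calculus. As complements, we prove uniqueness of the Painlevé solution and recover both right-tail theorems of Bothner and Little, with improved error bounds and without Riemann–Hilbert analysis.

## 1. Introduction

Fix $\sigma>0$. For $z_j=(x_j,y_j)\in\mathbb R^2$, Bender's interpolating Airy kernel is

$$K(z_1,z_2)=\int_0^\infty G(x_1+s,y_1)\,\overline{G(x_2+s,y_2)}\,ds,$$

$$G(x,y)=\pi^{-1/4}\exp\Big(-\frac{y^2}2+\frac{\sigma^2}2(x+i\sigma y)+\frac{\sigma^6}{12}\Big)\operatorname{Ai}\Big(x+i\sigma y+\frac{\sigma^4}4\Big).$$

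Let $F(t)=F_\sigma(t)$ be the Fredholm determinant $\det(I-K)$ on $L^2((t,\infty)\times\mathbb R)$. Bender [Be] showed that this is the limiting distribution function of the rightmost eigenvalue of the complex elliptic Ginibre ensemble at weak non-Hermiticity. Put

$$d\nu(y)=\frac{e^{-y^2/\sigma^2}}{\sigma\sqrt\pi}\,dy .$$

**Theorem 1** (Bothner–Little [BL, Theorem 1.5]). *For all $t\in\mathbb R$ and $\sigma>0$,*

$$F(t)=\exp\Big[-\int_t^\infty (s-t)\int_{\mathbb R}p(s,y)^2\,d\nu(y)\,ds\Big],\tag{1}$$

*where $p$ solves*

$$\partial_t^2p(t,y)=\Big[t+y+2\int_{\mathbb R}p(t,\lambda)^2\,d\nu(\lambda)\Big]p(t,y),\qquad (t,y)\in\mathbb R^2,\tag{2}$$

*and $p(t,y)\sim\operatorname{Ai}(t+y)$ as $t\to+\infty$, for each $y$.*

### Earlier proofs

There are two proofs in [BL]. Both begin by matching the traces of all powers of $K$ with those of a second planar kernel, using multiple contour integrals.

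The first proof then adapts the Hankel method of Krajenbrink [K]. It uses a hierarchy of resolvent quantities, a conserved quantity, and a closure relation obtained from a commutator. The second proof passes to a finite-temperature Airy kernel on a half-line. It then quotes the Painlevé formula for that kernel from Amir, Corwin and Quastel [ACQ, Proposition 5.2], who extended the resolvent method of Tracy and Widom [TW].

The formula of [ACQ] has also been derived from a hierarchy [K], from operator-valued Riemann–Hilbert problems [Bo, BCT], and from matrix Riemann–Hilbert problems [CCR, CGRT]. The shortest earlier route to Theorem 1 that I know is the second proof in [BL] followed by one of these derivations.

### What is new

The proof in Section 2 replaces both halves of that route.

1. The function $G(x,\cdot)$ is the Fourier transform of a Gaussian times a real Airy function. One use of Plancherel's theorem therefore replaces the trace identities and the second planar kernel.
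2. The solution $p$ is an explicit convergent series of integrals of products of Airy functions. Equation (2) holds term by term because of one telescoping identity for the square of a sum, (11) below.

No operator is differentiated. There are no commutators, Lax pairs, conserved quantities or Riemann–Hilbert problems. Section 2 uses only textbook facts about the Airy function, the Fourier transform and Hilbert–Schmidt operators, and it is the whole proof of Theorem 1. Sections 3 and 4 are complements.

Several ideas are borrowed. The operator $N_t$ below and the use of $\det(I-TT^*)=\det(I-T^*T)$ come from [BL]. The contour shift in Step 1 is from [AB]. Solving integrable equations by summing their perturbation series goes back to Rosales [R], who worked in Fourier variables. Cutting a product of Hankel kernels by the fundamental theorem of calculus is Pöppe's product rule [P]; see also [DMS].

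## 2. Proof of Theorem 1

We use $\operatorname{Ai}''(x)=x\operatorname{Ai}(x)$ and the representation

$$\operatorname{Ai}(z)=\frac1{2\pi}\int_{\mathbb R+i\delta}e^{i\lambda^3/3+iz\lambda}\,d\lambda\qquad(\delta>0,\ z\in\mathbb C).\tag{3}$$

The standard asymptotics [N, §9.7] give two bounds. First, $|\operatorname{Ai}^{(j)}(x)|\le Ce^{-x}$ on $\mathbb R$ for $j\le2$. Second, $0<\operatorname{Ai}(x+s)\le e^{-s}\operatorname{Ai}(x)$ for $s\ge0$ and large $x$.

Define

$$k(\xi,\xi')=\int\operatorname{Ai}(\xi+y)\operatorname{Ai}(\xi'+y)\,d\nu(y),\qquad N_t(s,s')=\int_0^\infty k(t+s+x,\ t+x+s')\,dx .$$

The function $k$ is symmetric. It and its derivatives of order at most two are $O(e^{-\xi-\xi'})$. By the Airy equation,

$$(\partial_\xi^2-\partial_{\xi'}^2)\,k=(\xi-\xi')\,k .\tag{4}$$

We regard $N_t$ as an operator on $L^2(\mathbb R_+)$.

### Step 1. $F(t)=\det(I-N_t)$.

We claim that

$$G(x,y)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{iy\eta}\;\pi^{-1/4}e^{-\eta^2/2}\operatorname{Ai}(x+\sigma\eta)\,d\eta .\tag{5}$$

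Insert (3) and do the Gaussian integral in $\eta$. With $z=x+i\sigma y$, the right side becomes

$$\pi^{-1/4}e^{-y^2/2}\,\frac1{2\pi}\int_{\mathbb R+i\delta}e^{i\lambda^3/3-\sigma^2\lambda^2/2+iz\lambda}\,d\lambda .$$

The substitution $\lambda=\mu-i\sigma^2/2$ turns the exponent into $i\mu^3/3+i(z+\sigma^4/4)\mu+\sigma^2z/2+\sigma^6/12$. By (3), this proves (5).

Plancherel's theorem now gives

$$\int\overline{G(\xi,y)}\,G(\xi',y)\,dy=k(\xi,\xi').$$

Define $T:L^2(\mathbb R_+)\to L^2((t,\infty)\times\mathbb R)$ by $Tf(x,y)=\int_0^\infty G(x+s,y)f(s)\,ds$. The last identity shows that $\|T\|_{HS}^2=\int_0^\infty N_t(s,s)\,ds<\infty$ and that $T^*T=N_t$. By definition, $TT^*=K$. So $K$ and $N_t$ are nonnegative trace class operators with the same nonzero eigenvalues, and their determinants agree.

### Step 2. $\|N_t\|<1$.

Let $Qf(z)=\int_0^\infty\operatorname{Ai}(z+s)f(s)\,ds$, and write $\hat f(\lambda)=\int e^{i\lambda s}f(s)\,ds$. For $f\in C_c^\infty(0,\infty)$, letting $\delta\downarrow0$ in (3) gives

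$$Qf(z)=\frac1{2\pi}\int_{\mathbb R}e^{iz\lambda}e^{i\lambda^3/3}\hat f(\lambda)\,d\lambda .$$

By Plancherel's theorem and density, $Q:L^2(\mathbb R_+)\to L^2(\mathbb R)$ is an isometry. With $w(z)=\nu((-\infty,z])$, Fubini's theorem gives

$$N_t(s,s')=\int w(z-t)\operatorname{Ai}(z+s)\operatorname{Ai}(z+s')\,dz,\qquad \langle f,N_tf\rangle=\int w(z-t)\,|Qf(z)|^2\,dz .\tag{6}$$

Since $w<1$ everywhere, the top eigenvalue $\|N_t\|$ is less than $1$. Since $w$ is increasing, $\|N_t\|$ is nonincreasing in $t$.

### Step 3. Cutting chains.

For $n\ge1$ put

$$W_n=k(\xi_0,\xi_1)\,k(\xi_2,\xi_3)\cdots k(\xi_{2n-2},\xi_{2n-1}),\qquad \xi_j=t+x_j+x_{j+1}.$$

Set $p_0(t,y)=\operatorname{Ai}(t+y)$. With all variables integrated over $\mathbb R_+$, define

$$\begin{aligned}
p_n(t,y)&=\int W_n\operatorname{Ai}(\xi_{2n}+y)\,dx_1\cdots dx_{2n}&&(x_0=x_{2n+1}=0),\\
u_n(t)&=\int W_n\,dx_1\cdots dx_{2n-1}&&(x_0=x_{2n}=0),\\
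\tau_n(t)&=\int W_n\,dx_1\cdots dx_{2n}&&(x_0=x_{2n}).
\end{aligned}$$

Integrating over the odd-numbered variables turns each factor $k$ into a kernel $N_t$. Hence

$$p_n(t,y)=\big(N_t^n\operatorname{Ai}(t+y+\cdot)\big)(0),\qquad u_n(t)=N_t^n(0,0),\qquad \tau_n(t)=\operatorname{tr}N_t^n .\tag{7}$$

Write $'$ for $\partial_t$, and $(p_a,p_b)=\int p_a(t,\lambda)p_b(t,\lambda)\,d\nu(\lambda)$.

**Lemma.** *For $n\ge1$, with sums over nonnegative integers,*

$$\tau_n'=-n\,u_n,\tag{8}$$

$$u_n'=-\sum_{a+b=n-1}(p_a,p_b),\tag{9}$$

$$p_n''=(t+y)\,p_n+2\sum_{a+b+c=n-1}(p_a,p_b)\,p_c .\tag{10}$$

*Proof.* For fixed $n$ and $y$, the integrands and their first two derivatives are $O(e^{-\sum\xi_j})$. So we may differentiate under the integral sign and integrate in any order.

Let $d_j$ denote differentiation in $\xi_j$, applied before substituting $\xi_j=t+x_j+x_{j+1}$. By the chain rule,

$$\partial_t=\sum_j d_j,\qquad \partial_{x_i}=d_{i-1}+d_i,$$

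where $d_{2n}$ means $d_0$ in the case of $\tau_n$. Integrating $\partial_{x_i}$ over $x_i\in\mathbb R_+$ gives minus the value at $x_i=0$. We call this a *cut* at $i$.

*Proof of (8).* On $W_n$ we have $\partial_t=\partial_{x_2}+\partial_{x_4}+\dots+\partial_{x_{2n}}$. The cut at $2n$ gives $-u_n$. By cyclic symmetry, so does each of the other $n-1$ cuts.

*Proof of (9).* On $W_n$ we also have $\partial_t=\partial_{x_1}+\partial_{x_3}+\dots+\partial_{x_{2n-1}}$. After the cut at $i=2a+1$, write

$$k(\xi_{i-1},\xi_i)=\int\operatorname{Ai}(\xi_{i-1}+\lambda)\operatorname{Ai}(\xi_i+\lambda)\,d\nu(\lambda).$$

For fixed $\lambda$ the integrand splits into two pieces with no variable in common. The left piece integrates to $p_a(t,\lambda)$. The right piece, read backwards, integrates to $p_{n-1-a}(t,\lambda)$.

*Proof of (10).* Let $S_j=d_0+\dots+d_j$. For even $j\ge2$ we have $S_{j-1}=\partial_{x_1}+\partial_{x_3}+\dots+\partial_{x_{j-1}}$ and

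$$S_j^2-S_{j-2}^2=(S_{j-1}+d_j)^2-(S_{j-1}-d_{j-1})^2=d_j^2-d_{j-1}^2+2S_{j-1}\partial_{x_j}.$$

Summing over $j=2,4,\dots,2n$ gives

$$\partial_t^2=\sum_{j=0}^{2n}(-1)^jd_j^2\;+\;2\sum_{\substack{1\le i<j\le 2n\\ i\text{ odd},\ j\text{ even}}}\partial_{x_i}\partial_{x_j}.\tag{11}$$

By (4) and the Airy equation, the first sum multiplies the integrand of $p_n$ by

$$(\xi_0-\xi_1)+\dots+(\xi_{2n-2}-\xi_{2n-1})+(\xi_{2n}+y)=t+y .$$

Each term of the second sum makes two cuts, whose signs cancel. Expand $k(\xi_{i-1},\xi_i)$ as before. The integrand splits into three pieces with no variable in common:

$$\big[k(\xi_0,\xi_1)\cdots\operatorname{Ai}(\xi_{i-1}+\lambda)\big]\ \big[\operatorname{Ai}(\xi_i+\lambda)\cdots k(\xi_{j-2},\xi_{j-1})\big]\ \big[k(\xi_j,\xi_{j+1})\cdots\operatorname{Ai}(\xi_{2n}+y)\big].$$

A piece may consist of its Airy factor alone. The pieces integrate to $p_a(t,\lambda)$, $p_b(t,\lambda)$ and $p_c(t,y)$, where $i=2a+1$, $j-i=2b+1$ and $2n-j=2c$. Each triple with $a+b+c=n-1$ occurs exactly once. ∎

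### Step 4. Summation.

Fix $t_0\in\mathbb R$, and let $t\ge t_0$ and $\rho=\|N_{t_0}\|\in(0,1)$. We have $\|N_t(0,\cdot)\|_2\le Ce^{-2t}$. So (7), Step 2 and the Cauchy–Schwarz inequality give

$$|p_n(t,y)|\le Ce^{-2t}\rho^{n-1}\|\operatorname{Ai}\|_{L^2(t+y,\infty)}\qquad(n\ge1).\tag{12}$$

In particular $|p_n(t,y)|\le C(t_0)\,\rho^ne^{-t-y}$ for all $n\ge0$. This bound justifies every interchange below. Define

$$p=\sum_{n\ge0}p_n .$$

*The equation.* By (10), for each $y$ the series $\sum p_n''$ converges locally uniformly in $t$, as does $\sum p_n$. So $p$ is $C^2$ in $t$. Summing (10) together with $p_0''=(t+y)p_0$ gives (2).

*The boundary condition.* For large $x$ we have $\|\operatorname{Ai}\|_{L^2(x,\infty)}\le\operatorname{Ai}(x)$. So (12) gives $p(t,y)=\operatorname{Ai}(t+y)\,(1+O(e^{-2t}))$ as $t\to+\infty$.

*The determinant.* Both $\tau_n$ and $u_n$ vanish at $+\infty$. By Steps 1 and 2 and (7)–(9),

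$$-\log F(t)=\sum_{n\ge1}\frac{\tau_n(t)}n=\sum_{n\ge1}\int_t^\infty(s-t)\sum_{a+b=n-1}(p_a,p_b)(s)\,ds=\int_t^\infty(s-t)\,(p,p)(s)\,ds .$$

This is (1). Since $t_0$ was arbitrary, Theorem 1 is proved. ∎

**Remark.** Steps 2–4 prove (1) and (2) for $\det(I-N_t)$ whenever $\nu$ is a probability measure with $\int e^{-2\varepsilon y}d\nu(y)<\infty$ for some $\varepsilon>0$. Replace the bound $Ce^{-x}$ by $Ce^{-\varepsilon x}$. In Step 2, note that $Qf$ is entire, so for $f\ne0$ it cannot vanish on a half-line where $w<1$. The case $\nu=\delta_0$ is the Tracy–Widom formula.

## 3. Uniqueness

Theorem 1 does not assert uniqueness, but the pointwise boundary condition does determine $p$. By a *solution* we mean a real function $q(t,y)$, measurable in $y$ and $C^2$ in $t$, such that $V(t)=2\int q(t,y)^2d\nu(y)$ is finite and continuous and (2) holds.

**Proposition 2.** *The function $p$ is the only solution with $q(t,y)\sim\operatorname{Ai}(t+y)$ as $t\to+\infty$ for every $y$.*

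*Proof.* Let $q$ be such a solution, and put $r=q(\cdot,0)/\operatorname{Ai}$. Then $(\operatorname{Ai}^2r')'=V\operatorname{Ai}^2r\ge0$ for large $t$. So $\operatorname{Ai}^2r'$ has a limit, which is $0$ because $r\to1$. Integrating twice gives, for large $t$,

$$r(t)-1=\int_t^\infty V(s)r(s)\Big[\operatorname{Ai}(s)^2\int_t^s\operatorname{Ai}(v)^{-2}dv\Big]ds .$$

The bracket is asymptotic to $1/(2\sqrt s)$. Hence $\int^\infty V(s)\langle s\rangle^{-1/2}ds<\infty$, where $\langle s\rangle=1+|s|$.

Put $\Gamma(a,b)=\pi[\operatorname{Ai}(a)\operatorname{Bi}(b)-\operatorname{Bi}(a)\operatorname{Ai}(b)]$ and $E(x)=\langle x\rangle^{-1/4}\exp(-\frac23x_+^{3/2})$. The Airy asymptotics give $|\operatorname{Ai}|\le CE$ and, for $s\ge t$,

$$|\Gamma(t+y,s+y)|\,\frac{E(s+y)}{E(t+y)}\le C\langle s+y\rangle^{-1/2}\le C\langle y\rangle^{1/2}\langle s\rangle^{-1/2}.$$

It follows that

$$q(t,y)=\operatorname{Ai}(t+y)+\int_t^\infty\Gamma(t+y,s+y)V(s)q(s,y)\,ds .$$

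Indeed, the difference of the two sides solves the Airy equation and is $o(\operatorname{Ai}(t+y))$.

The same holds for $p$, with its potential $V_p$. Let $\Delta(t)=\int_t^\infty|V-V_p|(s)\langle s\rangle^{-1/2}ds$. On any half-line $t\ge t_0$, Gronwall's inequality applied to the two integral equations and then to their difference gives

$$|p|+|q|\le Ce^{C\langle y\rangle^{1/2}}E(t+y),\qquad |p-q|\le Ce^{C\langle y\rangle^{1/2}}E(t+y)\,\Delta(t).$$

Multiply these bounds and integrate against $\nu$, using $E(x)\le Ce^{-x}$. This gives $|V-V_p|(t)\le Ce^{-2t}\Delta(t)$, so $\Delta(t)\le C\int_t^\infty e^{-2s}\Delta(s)\,ds$. By Gronwall's inequality $\Delta=0$, and so $q=p$. ∎

## 4. The right tail

The other two theorems in the introduction of [BL] are proved there by nonlinear steepest descent. We derive them from Section 2 and one published integral [O, Lemma 2.6], extended analytically to $\operatorname{Re}\zeta>0$:

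$$\int_{\mathbb R}e^{\zeta z}\operatorname{Ai}(z+s)\operatorname{Ai}(z+s')\,dz=\frac1{2\sqrt{\pi\zeta}}\exp\Big(\frac{\zeta^3}{12}-\frac{s+s'}2\zeta-\frac{(s-s')^2}{4\zeta}\Big).$$

All $\zeta$-integrals below run upwards along a vertical line in the right half-plane. Laplace inversion gives $w(z)=\frac1{2\pi i}\int e^{\zeta z+\sigma^2\zeta^2/4}\,d\zeta/\zeta$. Inserting this in (6) yields a formula also found in [BL, §4]:

$$N_t(s,s')=\frac1{2\pi i}\int\exp\Big(\frac{\zeta^3}{12}+\frac{\sigma^2\zeta^2}4-t\zeta-\frac{s+s'}2\zeta-\frac{(s-s')^2}{4\zeta}\Big)\frac{d\zeta}{2\sqrt\pi\,\zeta^{3/2}} .\tag{13}$$

**Theorem 3.** *Put*

$$c=\sqrt{\sigma^4+4t}-\sigma^2,\qquad A=\frac{c^{-5/2}}{2\pi(\sigma^4+4t)^{1/4}},\qquad B=\frac{(\sigma^4+4t)^{3/2}}6-t\sigma^2-\frac{\sigma^6}6 .$$

*For each $\epsilon\in(0,1)$, as $t\to+\infty$, uniformly in $0\le\sigma\le t^\epsilon$,*

$$1-F_\sigma(t)=Ae^{-B}\big(1+O(t^{-3/2}+\sigma^2t^{-2})\big).$$

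The error in [BL, Theorem 1.12] is the same for $\epsilon\le\frac14$. For $\epsilon>\frac14$ it is $O(t^{\epsilon-1})$, while ours is $O(t^{2\epsilon-2})$.

*Proof.* By (5), $T$ is continuous in $\sigma\ge0$ in Hilbert–Schmidt norm, so we may assume $\sigma>0$. The eigenvalues of $N_t$ lie in $[0,1]$, so $1-\tau_1\le F\le e^{-\tau_1}$. Thus $1-F=\tau_1(1+O(\tau_1))$.

Integrate (13) along the diagonal and set $\zeta=c(1+iv)$. The point $c$ is the saddle point, since $c^2+2\sigma^2c=4t$. Also $B=c^3/6+\sigma^2c^2/4$. With $L=c^2(c+\sigma^2)/4$ we obtain

$$\tau_1=Ae^{-B}\sqrt{L/\pi}\int_{\mathbb R}e^{-Lv^2}\operatorname{Re}\big[e^{-ic^3v^3/12}(1+iv)^{-5/2}\big]\,dv .$$

Since $c^3\le4L$, the real part is $1+O(v^2+L^2v^6)$. Hence $\tau_1=Ae^{-B}(1+O(1/L))$.

From $c\ge2t/\sqrt{\sigma^4+4t}$ we get $1/L\le2t^{-3/2}+\sigma^2t^{-2}$. Finally, $B\ge\frac23L$ grows at least like a power of $t$, and $A$ is polynomially bounded. So $\tau_1=O(t^{-3/2})$. ∎

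For the last theorem, let $\Phi(x)=\pi^{-1/2}\int_{-\infty}^xe^{-v^2}dv$ and

$$\mathcal C(\omega)=\frac1\pi\int_0^\infty\sqrt y\,\log\Phi(\omega+y)\,dy,\qquad \mathcal D(\omega)=\frac1\pi\int_0^\infty\frac{\log\Phi(\omega+y)}{\sqrt y}\,dy .$$

**Theorem 4.** *Uniformly in $t\ge0$ and $\sigma\ge1$, with $\omega=t/\sigma$,*

$$\log F_\sigma(t)=\sigma^{3/2}\,\mathcal C(\omega)+\frac14\int_\omega^\infty\mathcal D'(v)^2\,dv+O(\sigma^{-3/2}e^{-\omega}).$$

The error in [BL, Theorem 1.13] is $O(1/\min\{t,\sigma\})$, for large $t$ and $\sigma$. For fixed $\omega$ this is a Szegő-type expansion of the kind obtained by Basor and Widom [BW]. Our proof uses the classical Wiener–Hopf solution as a trial function.

*Proof.* All constants in this proof are absolute, and a dot denotes $\partial_\omega$.

*Rescaling.* For $t\ge0$ we have $w(z-t)\le\frac12+\frac12\mathbf 1_{z>0}$. So (6) and the Cauchy–Schwarz inequality give

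$$\|N_t\|\le\tfrac12+\tfrac12\int_0^\infty x\operatorname{Ai}(x)^2dx=\tfrac12-\tfrac16\operatorname{Ai}(0)\operatorname{Ai}'(0)<\tfrac23 .$$

The kernel $M(\alpha,\beta)=\sigma^{-1/2}N_t(\alpha/\sqrt\sigma,\beta/\sqrt\sigma)$ defines a unitarily equivalent operator. Put $h=\sigma^{-3/2}$ and $m=M(\cdot,0)$. By (1) and (9), $\partial_t\log F=\sum_nu_n$. In the new variables this reads

$$\partial_\omega\log F=R/h,\qquad R=M(0,0)+\langle m,(I-M)^{-1}m\rangle .\tag{14}$$

*Expansion of the kernel.* By (13),

$$M(\alpha,\beta)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=1}e^{h^2\zeta^3/12-h\zeta(\alpha+\beta)/2}\;e^{\zeta^2/4-\omega\zeta-(\alpha-\beta)^2/(4\zeta)}\,\frac{d\zeta}{2\sqrt\pi\,\zeta^{3/2}} .$$

Both terms in the first exponent have real part at most $\frac1{12}$. So the first exponential equals $1-h\zeta(\alpha+\beta)/2+O(h^2|\zeta|^3(1+\alpha+\beta)^2)$. The second has modulus

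$$\exp\Big(\frac{2-|\zeta|^2}4-\omega-\frac{(\alpha-\beta)^2}{4|\zeta|^2}\Big)\le Ce^{-\omega-|\zeta|^2/8-|\alpha-\beta|/3}.$$

Let $\kappa(\alpha-\beta)$ be the integral at $h=0$. Then $\dot\kappa(x)=O(e^{-\omega-|x|/3})$ and

$$M(\alpha,\beta)=\kappa(\alpha-\beta)+h\,\frac{\alpha+\beta}2\,\dot\kappa(\alpha-\beta)+O\big(h^2e^{-\omega}(1+\alpha+\beta)^2e^{-|\alpha-\beta|/3}\big).\tag{15}$$

A Gaussian integral and the inversion formula for $w$ give $\hat\kappa(\lambda)=1-\Phi(\omega+\lambda^2)$.

*The trial function.* Define $\gamma$ by $\hat\gamma(\lambda)=-\log\Phi(\omega+\lambda^2)$, so that $1-\hat\kappa=e^{-\hat\gamma}$. The function $\gamma$ is real and even, and it is bounded in the Schwartz space uniformly in $\omega\ge0$. Let $\gamma_\pm=\gamma\mathbf 1_{\pm x\ge0}$, and form the convolution exponential

$$\psi=\exp_*(\gamma_+)=\delta_0+r(x)\,dx,\qquad r=\sum_{n\ge1}\gamma_+^{*n}/n! .$$

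Then $r$ is bounded and continuous on $[0,\infty)$, with $r(0)=\gamma(0)$ and $\int_0^\infty(1+x)^2|r(x)|\,dx\le C$. The measure $\psi-\kappa*\psi=\exp_*(-\gamma_-)$ vanishes on $x>0$. Hence $\kappa*\psi=r$ on $[0,\infty)$.

By (15), the residual $g=M\psi-r=m-(I-M)r$ therefore satisfies $\|g\|_2\le Che^{-\omega}$. We also have the identity

$$R=\iint M\,d\psi\,d\psi-\|r\|_2^2+\langle g,(I-M)^{-1}g\rangle,$$

as one sees by expanding the last term. Insert (15), and use $\iint\kappa(\alpha-\beta)\,d\psi\,d\psi=r(0)+\|r\|_2^2$. This gives

$$R=\gamma(0)+hJ+O(h^2e^{-\omega}),\qquad J=\iint\alpha\,\dot\kappa(\alpha-\beta)\,d\psi(\alpha)\,d\psi(\beta).$$

*Evaluation.* Multiplication by $x$ is a derivation for convolution, so $x\psi=(x\gamma_+)*\psi$. Therefore

$$J=\int_0^\infty x\gamma(x)\Big[\iint\dot\kappa(x+\alpha-\beta)\,d\psi(\alpha)\,d\psi(\beta)\Big]dx .$$

The bracket has Fourier transform $|\hat\psi|^2\,\partial_\omega\hat\kappa=e^{\hat\gamma}\,\partial_\omega(1-e^{-\hat\gamma})=\partial_\omega\hat\gamma$, so it equals $\dot\gamma(x)$. The relation $\partial_\lambda\hat\gamma=2\lambda\,\partial_\omega\hat\gamma$ says that $x\gamma=2\,\partial_x\dot\gamma$. Hence $J=-\dot\gamma(0)^2$.

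Finally, Fourier inversion and integration by parts give $\gamma(0)=-\frac12\mathcal D(\omega)=\mathcal C'(\omega)$. So (14) becomes

$$\partial_\omega\log F=h^{-1}\mathcal C'(\omega)-\tfrac14\mathcal D'(\omega)^2+O(he^{-\omega}).$$

Integrate from $\omega$ to $+\infty$, where $\log F$ and $\mathcal C$ vanish. ∎

## References

[AB] G. Akemann, M. Bender, Interpolation between Airy and Poisson statistics for unitary chiral non-Hermitian random matrix ensembles, *J. Math. Phys.* 51 (2010), 103524.

[ACQ] G. Amir, I. Corwin, J. Quastel, Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions, *Comm. Pure Appl. Math.* 64 (2011), 466–537.

[BW] E. Basor, H. Widom, Determinants of Airy operators and applications to random matrices, arXiv:math/9812043.

[Be] M. Bender, Edge scaling limits for a family of non-Hermitian random matrix ensembles, *Probab. Theory Related Fields* 147 (2010), 241–271.

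[Bo] T. Bothner, On the origins of Riemann–Hilbert problems in mathematics, *Nonlinearity* 34 (2021), R1–R73.

[BCT] T. Bothner, M. Cafasso, S. Tarricone, Momenta spacing distributions in anharmonic oscillators and the higher order finite temperature Airy kernel, *Ann. Inst. Henri Poincaré Probab. Stat.* 58 (2022), 1505–1546.

[BL] T. Bothner, A. Little, The complex elliptic Ginibre ensemble at weak non-Hermiticity: edge spacing distributions, arXiv:2208.04684.

[CCR] M. Cafasso, T. Claeys, G. Ruzza, Airy kernel determinant solutions to the KdV equation and integro-differential Painlevé equations, *Comm. Math. Phys.* 386 (2021), 1107–1153.

[CGRT] T. Claeys, G. Glesner, G. Ruzza, S. Tarricone, Jánossy densities and Darboux transformations for the Stark and cylindrical KdV equations, arXiv:2303.09848.

[DMS] A. Doikou, S. J. A. Malham, I. Stylianidis, Grassmannian flows and applications to non-commutative non-local and local integrable systems, arXiv:2004.01789.

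[K] A. Krajenbrink, From Painlevé to Zakharov–Shabat and beyond: Fredholm determinants and integro-differential hierarchies, *J. Phys. A* 54 (2021), 035001.

[N] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.

[O] A. Okounkov, Generating functions for intersection numbers on moduli spaces of curves, *Int. Math. Res. Not.* 2002, no. 18, 933–957.

[P] C. Pöppe, Construction of solutions of the sine-Gordon equation by means of Fredholm determinants, *Physica D* 9 (1983), 103–139.

[R] R. R. Rosales, *I. Exact solution of some nonlinear evolution equations. II. The similarity solution for the Korteweg–de Vries equation and the related Painlevé transcendent*, Ph.D. thesis, California Institute of Technology, 1977.

[TW] C. A. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, *Comm. Math. Phys.* 159 (1994), 151–174.
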